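\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Td}{\operatorname{Td}}

\title{Torus invariant complex structures on homogeneous spaces and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact connected Lie group, $H$ a closed connected subgroup of maximal rank and $T$ their common maximal torus. We study the integrable complex structures on $G/H$ which are assumed invariant only under $T$. We prove that such a structure exists only if $H$ is the centralizer of a torus, and that it is then equivariantly biholomorphic to a flag variety $G^{\C}/P$. No K\"ahler or algebraic hypothesis is made. If one of the three flag manifolds of $G_2$ is a factor of $G/H$, the second statement is proved under the assumption that the Todd genus is nonzero; in all other cases it is unconditional. We also prove that the universal toric genus determines a flag variety among all connected compact complex $T$-manifolds with finitely many fixed points. As an application we describe the cobordism classes of the torus invariant complex structures on some particular spaces.
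\end{abstract}

\section{Introduction}

The homogeneous spaces $G/H$ of positive Euler characteristic are those for which the compact connected groups $G$ and $H$ have a common maximal torus $T$. Their $G$-invariant complex structures have been known since the work of Wang~\cite{W} and of Borel and Hirzebruch~\cite{BH}. Such a structure exists exactly when $H$ is the centralizer of a torus, and it makes $G/H$ a flag variety $G^{\C}/P$.

Without invariance the picture is very different. Alp\"oge and Claude recently constructed a complex structure on $S^6=G_2/SU(3)$, see~\cite{E}. It leads to non-K\"ahler complex structures on flag manifolds such as $\C P^3$, the quadric $Q^5$ and $\C P^6$, see~\cite{LLZ},~\cite{LXX}.

Buchstaber and Terzi\'c~\cite{BT} proposed to study the complex, almost complex and stable complex structures on $G/H$ which are invariant only under the canonical action of $T$. They expressed the universal toric genus of such a structure through the weights and signs at the fixed points, and derived constraints on these data. These constraints are topological, so they do not distinguish the integrable structures from the others.

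In this paper we classify the integrable ones. Our main result, Theorem~\ref{main}, says that $T$-invariance already gives the classical answer: $H$ is the centralizer of a torus, and a $T$-equivariant diffeomorphism carries the structure to a $G$-invariant one. There is one case which we do not settle. On $G_2/T^2$ and the two spaces $G_2/U(2)$ we classify the structures with nonzero Todd genus, and we do not know whether structures with zero Todd genus exist.

For $\C P^n=U(n+1)/(U(1)\times U(n))$ the result follows from the theorem of Ishida and Karshon~\cite{IK} that a connected compact complex $n$-fold with an effective holomorphic $T^n$-action and a fixed point is a toric variety. In general the complexified torus has no open orbit on $G/H$, and the codimension of its orbits can grow quadratically with the rank. In algebraic geometry, Buczy\'nski, Wi\'sniewski and Weber~\cite{BWW} recognized $G^{\C}/P$ by its fixed point data among projective manifolds on which $G^{\C}$ is already known to act. We use the charts of~\cite{IK} and, as in~\cite{BWW}, compare spaces of sections by localization. In our situation both projectivity and the action of the group have to be proved.

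The proof is divided according to the Todd genus. If it is nonzero, a count of Weyl chambers determines the weights. We then show that the manifold is a Fano variety and construct enough holomorphic vector fields to make it homogeneous. This part uses only the fixed point data, so it also shows that a flag variety is determined by its universal toric genus.

If the Todd genus is zero, we reduce the problem to groups of rank two. There we find a cycle of toric surfaces, as in Mumford's degenerations of abelian surfaces~\cite{M}, either in the manifold or in a space of rational curves on it. We show that it gives a fibre of a map to a curve, and that this contradicts the vanishing of odd cohomology.

\section{Holomorphic torus actions with isolated fixed points}

\subsection{General setting.}
Let a compact torus $T$ with Lie algebra $\ft$ act holomorphically on a connected compact complex manifold $M$ of dimension $n$, with a finite nonempty set of fixed points. The action extends to $\T=T^{\C}$. Denote by $\Lambda_p$ the set of weights at a fixed point $p$. Throughout the paper the weights at each fixed point are \emph{pairwise linearly independent}. Near $p$ there is a chart, with coordinates $z_\beta$, $\beta\in\Lambda_p$, in which the action is linear, see~\cite{IK}. Cohomology has rational coefficients unless others are indicated.

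For $\alpha\in\Lambda_p$, the component through $p$ of the fixed set of $(\ker\alpha)^0$ is a curve $C\cong\C P^1$. We call it the \emph{edge} of weight $\alpha$ and denote its open orbit by $C^\circ$. At its other fixed point $q$ it has weight $-\alpha$, and
\begin{equation}\label{cong}
\Lambda_p\equiv\Lambda_q \pmod{\alpha}
\end{equation}
with multiplicities. An equivariant line bundle on $C$ with weights $\beta$ at $p$ and $\beta-d\alpha$ at $q$ has degree $d$.

Put $\sigma_p=\{\xi\in\ft:\langle\beta,\xi\rangle>0\text{ for all }\beta\in\Lambda_p\}$. The point $p$ is \emph{attractive} if $\sigma_p\ne\emptyset$. For generic $\xi\in\ft$ the localization formula for the Todd genus~\cite{K} gives
\begin{equation}\label{todd}
\Td(M)=\#\{p:\xi\in\sigma_p\}.
\end{equation}
Thus $\Td(M)\neq0$ if and only if there is an attractive point.

\subsection{Attracting sets.}\label{attr}
Let $\xi\colon\C^*\to\T$ be a cocharacter which is nonzero on all weights at $p$. We spread the chart at $p$ by the flow of $\xi$. This identifies
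\[
S_p(\xi)=\{x:\lim_{t\to0}\xi(t)x=p\},
\]
through an injective equivariant immersion, with the sum of the weight spaces in $T_pM$ on which $\xi$ is positive. The \emph{support} of a point of $S_p(\xi)$ is the set of weights of its nonzero coordinates. If $\xi\in\sigma_p$, then $S_p(\xi)$ is an open set $U_p\cong\C^n$, independent of $\xi$.

Let $C$ be the edge of weight $\alpha$ at $p$, and let $\eta$ be a cocharacter which vanishes on $\alpha$ and on no other weight at $p$. Choose $\xi$ positive on $\alpha$ and having the same signs as $\eta$ on the other weights. Then
\begin{equation}\label{edge}
S(C,\eta):=\{x:\lim_{t\to0}\eta(t)x\in C^\circ\}=\{z_\alpha\ne0\}\subset S_p(\xi).
\end{equation}
Indeed, after a translation by $\T$ the limit lies in the chart at $p$, where this is clear. In the same way, the tangent vectors to $S(C,\eta)$ are those which stay bounded under $\eta(t)$ as $t\to0$. The same description holds at the other end of $C$.

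\subsection{Manifolds with attractive fixed points.}
The following theorem extends the result of~\cite{IK} to actions without an open orbit.

\begin{thm}\label{alg}
If all fixed points are attractive, then $M$ is a smooth complete algebraic $\T$-variety, covered by the Zariski open sets $U_p\cong\C^n$. A line bundle which has positive degree on all edges is ample.
\end{thm}

\begin{proof}
Let $\alpha$ span an extremal ray of the cone generated by $\Lambda_p$, and let its edge $C$ end at $q$. Choose $\eta$ which vanishes on $\alpha$ and is positive on the other weights at $p$. By~\eqref{cong} it is positive on $\Lambda_q\setminus\{-\alpha\}$, and the cones $\sigma_p$, $\sigma_q$ lie on opposite sides of a common facet. By~\eqref{edge} the sets $\{z_\alpha\ne0\}\subset U_p$ and $\{z_{-\alpha}\ne0\}\subset U_q$ coincide. The components of the transition map are eigenfunctions of $\T$ on $\C^*\times\C^{n-1}$, where there are only finitely many monomials of each weight. So this map and its inverse are algebraic.

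Let $\mathcal P$ be the set of fixed points which can be reached from a given one along such edges, and put $V=\bigcup_{p\in\mathcal P}U_p$. For $p,q\in\mathcal P$ the identity of $M$ gives an algebraic isomorphism between Zariski dense open subsets of $U_p$ and $U_q$. Its graph is dense in $\{(x,x):x\in U_p\cap U_q\}$, and the latter set is closed in $U_p\times U_q$. This set is therefore an algebraic subvariety. Its projections are injective and \'etale, so they are open immersions. Hence $V$ is a smooth separated $\T$-variety.

Every edge through a point of $\mathcal P$ lies in $V$. Indeed, let $q$ be its other end. Then $U_q$ meets $V$, so it contains a point $x$ of $\bigcap_{p\in\mathcal P}U_p$. The closures of the cones $\sigma_p$, $p\in\mathcal P$, cover $\ft$, since each facet has such a cone on both sides. A generic $\xi\in\sigma_q$ thus lies in $\sigma_p$ for some $p\in\mathcal P$, and $q=\lim\xi(t)x=p$. It follows that the union of the orbits of dimension at most one in $V$ is compact.

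By~\cite{S} and equivariant resolution, there are an equivariant completion $\overline V$ and an equivariant birational morphism $V'\to\overline V$ with $V'$ smooth and projective. In $V'$ all fixed points lie in one connected union of orbits of dimension at most one. To see this, take a generic component of the moment map: every fixed component other than the maximum is joined to a higher one inside the fixed set of a subtorus of codimension one. The image of this union in $\overline V$ is connected, and it contains all fixed points by the Borel fixed point theorem. Its intersection with $V$ is open and closed in it, so it lies in $V$. The complete invariant set $\overline V\setminus V$ then has no fixed point and is empty. So $V$ is compact and $V=M$.

Every curve in $M$ is rationally equivalent to a nonnegative integral combination of edges~\cite{FMSS}. The last assertion follows from Kleiman's criterion, which holds for all smooth complete varieties~\cite[Chapter~IV]{Kl}.
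\end{proof}

\section{The weights at the fixed points}

Denote by $R\supset R_H$ the root systems of $G$ and $H$, and by $W\supset W_H$ their Weyl groups. The fixed points of $T$ on $G/H$ are indexed by $W/W_H$, and the weights at the point $wH$ are, up to sign, the roots in $R\setminus wR_H$, see~\cite{BH},~\cite{BT}.

\begin{defn}
A connected compact complex $T$-manifold is \emph{of type $G/H$} if it has exactly $|W/W_H|$ fixed points and, at each of them, $\Lambda_p$ consists of one root from each pair $\pm\beta$ in $R\setminus R_p$, where $R_p$ is a $W$-conjugate of $R_H$.
\end{defn}

Put $c_p=\sum_{\beta\in\Lambda_p}\beta$ and fix a $W$-invariant inner product.

\begin{prop}\label{weights}
Let $M$ be of type $G/H$ with $\Td(M)\ne0$. Then $H$ is the centralizer of a torus, $p\mapsto c_p$ is a bijection of the fixed set onto a $W$-orbit, and
\begin{equation}\label{std}
\Lambda_p=\{\beta\in R:(\beta,c_p)>0\}.
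\end{equation}
The edge of weight $\alpha$ at $p$ ends at the point $q$ with $c_q=s_\alpha c_p$. Moreover, $M$ is a Fano variety.
\end{prop}

\begin{proof}
Let $W_p$ be the Weyl group of $R_p$. The only walls which meet the convex cone $\sigma_p$ are those of $R_p$. So the Weyl chambers contained in $\sigma_p$ lie in one $W_p$-orbit, and there are at most $|W_H|$ of them. Summing over $p$ and using~\eqref{todd} we get $\Td(M)\,|W|\leqslant|W|$. Hence $\Td(M)=1$ and every $\sigma_p$ contains a whole $W_p$-orbit of chambers.

Choose one of these chambers, and let $\rho$ and $\rho_p$ be the half sums of the positive roots of $R$ and $R_p$. The set $\Lambda_p$ is $W_p$-invariant, so $c_p=2\rho-2\rho_p$ is orthogonal to $R_p$ and is the average of $2\rho$ over $W_p$. Thus $(\beta,c_p)>0$ for $\beta\in\Lambda_p$. This proves~\eqref{std} and shows that $R_p$ is the set of roots orthogonal to $c_p$, so that $H$ is the centralizer of a torus.

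The number $|c_p|^2=|2\rho|^2-|2\rho_p|^2$ does not depend on $p$. Along an edge of weight $\alpha$ we have $c_q\equiv c_p \pmod\alpha$ and $(\alpha,c_q)<0<(\alpha,c_p)$. Therefore $c_q=s_\alpha c_p$. So the set of all $c_p$ contains a $W$-orbit, which has $|W/W_H|$ elements, and this gives the bijection. Finally, the anticanonical bundle has degree $\langle c_p,\alpha^\vee\rangle>0$ on the edge, and Theorem~\ref{alg} applies.
\end{proof}

Let $\Pi$ be a subspace spanned by roots. The component through $p$ of the fixed set of the subtorus annihilated by $\Pi$ is called a \emph{face}. It is a complex submanifold with weights $\Lambda_p\cap\Pi$. In the situation of Proposition~\ref{weights} each face satisfies the same hypotheses for the root system $R\cap\Pi$.

\section{Complex structures with nonzero Todd genus}

\begin{thm}\label{rec}
A manifold $M$ of type $G/H$ with $\Td(M)\ne0$ is $T$-equivariantly biholomorphic to a flag variety $G^{\C}/P$, where $P$ has Levi factor $H^{\C}$.
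\end{thm}

The proof occupies this section. We may assume that $G$ is semisimple and that $H$ contains none of its simple factors. By Proposition~\ref{weights} there is a flag variety $M_0=G^{\C}/P$ with the same weights as $M$.

We recall from~\cite{D} that the tangent bundle of a flag variety has no higher cohomology, and that its sections form a semisimple Lie algebra. For simple $G$ this algebra is $\mathfrak g^{\C}$, with three exceptions: $\C P^{2r-1}$ for $C_r$, the quadric $Q^5$ for $G_2$, and $SO(2r+1)/U(r)$ for $B_r$. In the last case it is $\mathfrak{so}(2r+2,\C)$, where each short root of $B_r$ has multiplicity two.

\subsection{Full flags in rank two.}

\begin{lem}\label{rank2}
If $R$ is $B_2$ or $G_2$ and $H=T$, then $M$ is biholomorphic to $M_0$.
\end{lem}

\begin{proof}
The Bia{\l}ynicki-Birula decomposition gives $b_2(M)=2$ and $H^{odd}(M)=0$. Index the fixed points by $W$, so that each edge joins some $w$ to $ws_\beta$ with $\beta>0$. For a weight $\lambda$ the function $w\mapsto w\lambda$ defines a class in $H^2_T(M)$, see~\cite{GKM}, of degree $\langle\lambda,\beta^\vee\rangle$ on this edge. So the cone of curves has two rays, which correspond to the simple coroots. Each ray contains exactly one edge through each fixed point, and this edge has anticanonical degree $2$.

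Consider the contraction of a ray. The maximal dimension of its fibres is attained at an invariant fibre. An invariant subvariety of dimension at least two contains two edges through one of its fixed points~\cite{C}, so all fibres have dimension at most one. By~\cite[Theorem~1.2]{Wi} the contraction is a conic bundle or a blow-up with smooth centre of codimension two. Every curve in the ray has even anticanonical degree, so it is a smooth $\C P^1$-fibration. A Fano manifold whose elementary contractions are all smooth $\C P^1$-fibrations is a full flag variety~\cite{OSWW}. Its type is determined here by $b_2$ and the dimension.
\end{proof}

\subsection{Vector fields.}
Let $\fa=H^0(M,TM)=\bigoplus\fa_\mu$ be the weight decomposition. Since $M$ is Fano, the Nakano vanishing theorem gives $H^i(M,TM)=0$ for $i\geqslant2$. By the holomorphic Lefschetz formula, $TM$ and $TM_0$ have the same equivariant Euler characteristic. Therefore
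\begin{equation}\label{ineq}
\dim\fa_\beta\geqslant\dim H^0(M_0,TM_0)_\beta\geqslant1\qquad\text{for }\beta\in R.
\end{equation}
On $U_p$ the field $z^m\partial_\beta$ has weight $\beta-\sum m_\gamma\gamma$. When a chamber is chosen, $p$ will denote the fixed point for which $\sigma_p$ contains it. All weights at $p$ are then positive roots.

\begin{lem}\label{long}
All weights of $\fa$ lie in $R\cup\{0\}$. For a long root $\beta$ the space $\fa_\beta$ is spanned by one field $X_\beta$, and we may assume that $[X_\beta,X_{-\beta}]=\beta^\vee$. This field is nonzero at every fixed point at which $\beta$ is a weight.
\end{lem}

Here all roots of a simply laced component are regarded as long.

\begin{proof}
Let $\mu$ be a weight of $\fa$ and choose a chamber for which it is dominant. The expansion on $U_p$ gives $\mu\leqslant\theta$, where $\theta$ is the highest root of a component of $R$. So $\mu$ is a weight of the adjoint representation.

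Any long root is such a highest root $\theta$ for some chamber. The only monomial field of weight $\theta$ on $U_p$ is $\partial_\theta$. By~\eqref{ineq}, $\fa_\theta$ is spanned by a field $X_\theta$ with $X_\theta(p)\ne0$. Likewise $X_{-\theta}$ is nonzero at the other end of the edge $C$ of weight $\theta$. Both fields commute with $\ker\theta$, so they are tangent to $C$, where they generate $\mathfrak{sl}_2$. As $\fa_{\pm\theta}$ are one-dimensional, after scaling they form an $\mathfrak{sl}_2$-triple on $M$ with $h=[X_\theta,X_{-\theta}]$.

Distinct positive roots are distinct modulo $\theta$. Hence the normal bundle of $C$ splits into $SL_2$-equivariant line bundles. The one with weight $\gamma$ at $p$ has weight $s_\theta\gamma$ at the other end. Its degree is $\langle\gamma,\theta^\vee\rangle$, and $h$ acts by this number on its fibre at $p$. So $h$ and $\theta^\vee$ generate commuting $\C^*$-actions with the same isotropy representation at $p$, and $h=\theta^\vee$.

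It follows that this $\mathfrak{sl}_2$ acts faithfully on every edge of weight $\pm\theta$, which gives the last assertion.
\end{proof}

\begin{lem}\label{simple}
It suffices to prove Theorem~\ref{rec} for simple $G$.
\end{lem}

\begin{proof}
Let $M_i$ be a face for an irreducible component $R_i$ of $R$, and suppose that it is the corresponding factor of $M_0$. Given $\beta\in R_i$, choose a chamber with $\beta>0$ and $p\in M_i$. The monomial fields of weight $\beta$ on $U_p$ involve only the coordinates of $M_i$. So the restriction $\fa_\beta\to H^0(M_i,TM_i)_\beta$ is injective, and it is bijective by~\eqref{ineq}.

Hence the fields of nonzero weight generate $TM$ at all fixed points, and therefore everywhere. The groups $A_i$ generated by the $\fa_\beta$, $\beta\in R_i$, commute by Lemma~\ref{long}, and their product acts transitively. The stabilizer of a fixed point $p$ is parabolic, so it is a product. Thus $M$ is equivariantly the product of the faces $A_ip$.
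\end{proof}

From now on $G$ is simple. Suppose first that $M_0$ is $\C P^{2r-1}$ for $C_r$ or $Q^5$ for $G_2$. The edges generate $H_2(M,\Z)$, so $c_1(M)$ is divisible by $2r$ or by $5$ respectively. By the Kobayashi--Ochiai theorem~\cite{KO}, $M\cong M_0$. A torus action on a projective space or a quadric is determined up to conjugacy by its weights at one fixed point, so the isomorphism can be made equivariant. We exclude these two cases, and regard $B_2$ as $C_2$.

\subsection{Short roots.}

\begin{lem}\label{short}
Suppose that $M_0\ne G_2/T^2$, and let $\alpha$ be the highest short root for some chamber. The fields in $\fa_\alpha$ which vanish at $p$ form a space of dimension at most one if $M_0=SO(2r+1)/U(r)$, and the zero space otherwise.
\end{lem}

\begin{proof}
Let $X\ne0$ be such a field and $X^0$ its term of lowest order at $p$. Only the $\partial_\beta$ with $\beta>\alpha$ occur in it, and these roots $\beta$ are long. For a long $\gamma\in\Lambda_p$ the sum $\alpha+\gamma$ is not a root, so $[X_\gamma,X]=0$ and $X^0$ does not depend on $z_\gamma$. Each monomial of $X^0$ therefore expresses $\beta-\alpha$ as a sum of positive short roots. In the standard coordinates the possibilities are
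\[
\begin{array}{c|c|c}
R&\alpha&\gamma=\beta-\alpha\\ \hline
B_r,\ F_4&e_1&e_j,\quad j>1\\
C_r&e_1+e_2&e_1-e_2\\
G_2&2\alpha_1+\alpha_2&\alpha_1,\quad\alpha_1+\alpha_2
\end{array}
\]
and in each case the sum has a single term. So $X^0=\sum\kappa_\gamma z_\gamma\partial_{\alpha+\gamma}$. Fix $\gamma$ with $\kappa_\gamma\ne0$, and let $v\in T_pM$ be a nonzero vector of weight $\gamma$. The fields which vanish at $p$ act on $T_pM$ by the bracket, and $Xv$ is a nonzero multiple of $X_{\alpha+\gamma}(p)$.

For $G_2$ the only remaining space has $\alpha_1\in R_p$, so $\gamma=\alpha_1+\alpha_2$. By weights, $[X_{-\alpha_2},X]=0$ and $X_{-\alpha_2}v=0$. Hence $[X_{-\alpha_2},X_{3\alpha_1+2\alpha_2}]$ vanishes at $p$. By $\mathfrak{sl}_2$-theory this bracket is a nonzero multiple of $X_{3\alpha_1+\alpha_2}$, contrary to Lemma~\ref{long}.

In the other cases $\alpha$ and $\gamma$ span a system $B_2$. The restriction of $X$ to its face is a nonzero field of weight $\alpha$ vanishing at $p$. The full flag variety of $B_2$ has no such field. So Lemma~\ref{rank2} gives $\alpha-\gamma\in R_p$. For $C_r$ this makes $c_p$ proportional to $e_1$, which is the excluded projective space.

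For $B_r$ and $F_4$ write $c_p=\sum x_ie_i$, where $x_1\geqslant x_2\geqslant\dots\geqslant0$. We have $\gamma=e_j$ and $x_j=x_1$. Suppose that $x_l<x_1$ for some $l$; for $F_4$ this always holds. Put
\[
\delta=e_1+e_l,\qquad\delta'=e_j+e_l,\qquad X'=[X_{-\delta},X],\qquad X''=[X_{\delta'},X'].
\]
Since $[X_{\delta'},X]=0$, the field $X''$ is a multiple of $[X_{e_j-e_1},X]$, and so it vanishes at $p$. Since $[X_{-\delta'},X']=0$ and $\delta'^\vee$ acts on $X'$ by $-1$, we have $X'=[X_{-\delta'},X'']$. Neither $2e_j$ nor $-e_l$ is a weight at $p$, so $X''v=X_{-\delta'}v=0$, and thus $X'v=0$. On the other hand $X_{-\delta}v=0$, so $X'v=X_{-\delta}Xv$. This is a nonzero multiple of $X_{e_j-e_l}(p)$, which is nonzero because $x_j>x_l$. We have a contradiction.

So all $x_i$ are equal and $M_0=SO(2r+1)/U(r)$. For $j,l>1$ the group $SL_2$ of the root $e_j-e_l$ fixes $p$ and $X$, and its Weyl element interchanges the weights $e_j$ and $e_l$. Hence all $\kappa_{e_j}$ are nonzero, and $X\mapsto\kappa_{e_2}$ is injective.
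\end{proof}

\begin{proof}[Proof of Theorem~\ref{rec}]
We first show that $M$ is homogeneous. For $G_2/T^2$ this is Lemma~\ref{rank2}. In the other cases we show that for every fixed point $p$ and every $\nu\in\Lambda_p$ some field in $\fa_\nu$ is nonzero at $p$. Then $TM$ is globally generated.

For long $\nu$ this is Lemma~\ref{long}. By~\eqref{ineq} and Lemma~\ref{short} it also holds if $\nu$ is the highest short root for a chamber in $\sigma_p$. For $SO(2r+1)/U(r)$ and for the remaining space of $G_2$, every short weight is of this kind.

In all other cases with two root lengths, $R$ is $B_r$, $C_r$ or $F_4$, and $\fa_\nu$ is one-dimensional for all short $\nu$. As in Lemma~\ref{long} we obtain $\mathfrak{sl}_2$-triples $X_\nu,h_\nu,X_{-\nu}$. Choose a short root $\nu'$ orthogonal to $\nu$ such that $\beta=\nu'+\nu$ and $\beta'=\nu'-\nu$ are roots. Since $\langle-\nu,\beta^\vee\rangle=-1$, we have $[X_{-\nu},X_\beta]\ne0$. Also $[X_\nu,X_\beta]=0$, so $X_\beta$ is a multiple of $[X_\nu,X_{\nu'}]$. The Jacobi identity then puts $\beta^\vee=[X_\beta,X_{-\beta}]$ in the span of $h_\nu$ and $h_{\nu'}$. The same holds for $\beta'^\vee$, and therefore $h_\nu\in\ft^{\C}$. As $\nu(h_\nu)=2$, the triple acts faithfully on every edge of weight $\pm\nu$, which gives the claim.

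Thus $M$ is a homogeneous Fano variety, hence a flag variety. By~\cite{D}, $\fa$ is semisimple and has the same character as $H^0(M_0,TM_0)$. If the latter is $\mathfrak g^{\C}$, then $\fa$ has Cartan subalgebra $\ft^{\C}$ and root system $R$. The stabilizer of $p$ has the roots $R\setminus\Lambda_p$, so $M\cong M_0$ equivariantly.

If $M_0=SO(2r+1)/U(r)$, $r\geqslant3$, then $\fa_0$ is a Cartan subalgebra of dimension $r+1$. The reflections in the long roots fix the line orthogonal to $\ft^{\C}$ and permute the short roots transitively. So the roots of $\fa$ are $\pm e_i\pm e_j$ and $\pm e_i\pm\zeta$, where $\zeta$ vanishes on $\ft$. The permutations of the $e_i$ fix $p$. Hence, for a suitable sign of $\zeta$, the weights at $p$ are $e_i+e_j$ and $e_i+\zeta$. Thus $M$ is $SO(2r+2)/U(r+1)=M_0$ with the standard action of $T$.
\end{proof}

\begin{cor}\label{genus}
Let $M$ be a connected compact complex $T$-manifold with finitely many fixed points, with no assumption on its weights. If its universal toric genus equals that of $G^{\C}/P$, then $M$ is equivariantly biholomorphic to $G^{\C}/P$.
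\end{cor}

\begin{proof}
By the localization formula, see~\cite{BT}, the genus determines the sums $\sum_p f(\Lambda_p)/\prod_{\beta\in\Lambda_p}\beta$ for all symmetric polynomials $f$. Symmetric polynomials separate distinct collections of weights, and all signs are $+1$. So $M$ has the same fixed point data as $G^{\C}/P$, and Theorem~\ref{rec} applies.
\end{proof}

\section{Complex structures with zero Todd genus}

In this section $T$ has rank two. We also need manifolds which are not compact. Let $N$ be a connected Hausdorff complex manifold with a holomorphic action of $\T$. A \emph{skeleton} in $N$ is a finite connected union of compact edges which contains, with each of its fixed points, an edge for every weight at that point. Its fixed points are called \emph{vertices}. Subsection~\ref{attr} applies to a skeleton without change.

\subsection{Polygons.}
Let $x\in S_p(\xi)$ have a two-dimensional orbit, where $p$ is a vertex. The support of $x$ spans a strictly convex cone, which we call a \emph{corner} of the orbit at $p$.

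\begin{lem}\label{poly}
The closure of $\T x$ is compact and consists of $\T x$ and a cycle of edges. The weights of two consecutive edges bound a corner. The corners at the two ends of an edge lie on the same side of the line spanned by its weight. The cones dual to the corners form a complete fan; in particular, the exterior angles add up to $2\pi$.
\end{lem}

\begin{proof}
Let $\alpha$ bound the corner at $p$, and let its edge $C$ end at $q$. Choose $\eta$ zero on $\alpha$ and positive on the rest of the corner. Then $x\in S(C,\eta)$. Applying~\eqref{edge} at $q$, we get a corner at $q$ which is bounded by $-\alpha$ and lies on the same side. We continue along its other bounding weight.

The dual cones so obtained are adjacent and turn in one direction. If two of them have a generic cocharacter $\xi$ in common, then they come from the same corner at the same vertex, since the trajectory $\xi(t)x$ determines both its limit and its support there. So the process closes after exactly one turn. The orbit map extends to the affine toric surface of each cone, hence to the complete toric surface of the fan.
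\end{proof}

We call such a closure a \emph{polygon}.

\subsection{Threefolds without attractive points.}

\begin{prop}\label{local}
Let $N$ be a threefold with a skeleton which has no attractive vertex, and let $Z$ be the union of its polygons. Then $Z$ is compact and connected, and it is the zero set of a $T$-invariant holomorphic function $f$ which maps a neighbourhood of $Z$ properly to a disc. Moreover:
\begin{itemize}
\item[(a)] if $F$ is a component of $f^{-1}(t)$ for small $t\ne0$, then $F$ has no fixed point and $H^2(BT)\to H^2_T(F)$ is zero;
\item[(b)] $Z$ has arbitrarily small $T$-invariant neighbourhoods $N'$ for which no nonzero class in $H^1_T(N')$ is annihilated by $H^2(BT)$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $T$ acts effectively. The weights $\beta_1,\beta_2,\beta_3$ at a vertex then generate the character lattice. They satisfy $\sum m_i\beta_i=0$ with positive integers $m_i$ having no common factor. Put $s=z_1^{m_1}z_2^{m_2}z_3^{m_3}$. No weight lies in the cone of the other two, so near the vertex $Z$ is the union $\{s=0\}$ of the coordinate planes. Every point of $Z$ can be moved by $\T$ into such a chart.

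The map $(\sum|z_i|^2\beta_i,\,s)$ is a homeomorphism
\begin{equation}\label{model}
\C^3/T\longrightarrow\R^2\times\C .
\end{equation}
So $\Sigma=Z/T$ is a closed connected surface, oriented by the action of $\T/T$. It is divided into cells by the polygons. Suppose there are $k$ vertices. The three corners at a vertex have total angle $2\pi$, so their exterior angles add up to $\pi$. By Lemma~\ref{poly} there are $k/2$ polygons. There are $3k/2$ edges, so $\Sigma$ is a torus.

\emph{Two local systems.} By Laurent expansion, the invariant holomorphic germs along a $T$-orbit in $Z$ are the convergent power series in $s$. They form a local system on $\Sigma$, whose holonomy acts by changes of the coordinate $s$. Let $\mathcal M^*$ be the local system of the germs $s^ju(s)$ with $j\in\Z$ and $u(0)\ne0$.

Let $\chi$ be a character. In a chart write $\chi=\sum n_i\beta_i$ with $n_i\in\Z$. The meromorphic germs $g$ with $g(tx)=\chi(t)g(x)$ and with divisor supported on $Z$ are the products of $z_1^{n_1}z_2^{n_2}z_3^{n_3}$ with germs in $\mathcal M^*$. They define a class in $H^1(\Sigma,\mathcal M^*)$. Let $\rho_\chi\in H^1(\Sigma,\Z)$ be its image under $s^ju\mapsto j$.

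The homomorphism $\chi\mapsto\rho_\chi$ is injective. Indeed, if $\rho_\chi=0$, the local functions $g$ can be chosen with a common divisor $\sum n_DD$, where $D$ runs over the polygons. Let $\sum m_DD$ be the divisor of $s$, and choose $D$ for which $\tau=n_D/m_D$ is minimal. At every vertex, $\chi=\sum(n_i-\tau m_i)\beta_i$ has nonnegative coefficients, and the coefficient which belongs to $D$ is zero. So $\chi$ lies in every corner of $D$, and $\chi=0$ by Lemma~\ref{poly}. Thus the classes $\rho_\chi$ span $H^1(\Sigma)$.

\emph{The holonomy is finite.} Let $\lambda\in H^1(\Sigma,\C^*)$ be its linear part. The quotient of $\mathcal M^*$ by the germs $1+O(s)$ is an extension of $\Z$ by $\C^*$ with class $\lambda$. Since $\rho_\chi$ lifts to this quotient, $\rho_\chi\cup\lambda$ is trivial for all $\chi$. So $\lambda$ has finite order. We pass to a finite covering torus $\widetilde\Sigma$ on which it is trivial.

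Suppose that the holonomy on $\widetilde\Sigma$ is not trivial. Then it has the form
\[
s\mapsto s\bigl(1+as^m+O(s^{m+1})\bigr)
\]
with $m\geqslant1$ and $0\ne a\in H^1(\widetilde\Sigma,\C)$. It acts trivially on the group of units modulo $1+O(s^{m+1})$. The quotient of $\mathcal M^*$ by the germs $1+O(s^{m+1})$ is an extension of $\Z$ by this constant group, with class $1+as^m$. As before we get $\rho_\chi\cup a=0$ for all $\chi$. Hence $a=0$, a contradiction.

So $s$ is a single-valued function on a finite covering $\widetilde N$ of a neighbourhood of $Z$. After shrinking, it maps $\widetilde N$ properly to an arbitrarily small disc $\Delta$. We take for $f$ the product of its translates by the covering group, on a suitable smaller neighbourhood.

\emph{Cohomology.} By~\eqref{model} the proper map $s\colon\widetilde N/T\to\Delta$ is locally a projection, so its direct images are constant sheaves. The action on $\widetilde N^*=\{s\ne0\}$ is free. Therefore
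\[
H^1_T(\widetilde N)=H^1(\widetilde\Sigma),\qquad H^*_T(\widetilde N^*)=H^*(\widetilde\Sigma)\otimes H^*(\Delta\setminus0).
\]
The line bundle of the character $\chi$ on $\widetilde N^*/T$ has transition functions $s^{k_{ij}}u_{ij}(s)$, where $k_{ij}$ represents $\rho_\chi$. The cocycle $u_{ij}(s)$ deforms to the flat cocycle $u_{ij}(0)$. So, up to sign,
\[
\chi=\rho_\chi\cup\Bigl[\frac{ds}{2\pi i s}\Bigr]\quad\text{in }H^2_T(\widetilde N^*).
\]
This class vanishes on the level sets of $s$. If $\gamma\in H^1(\widetilde\Sigma)$ is annihilated by all $\chi$, then $\gamma\cup\rho_\chi=0$ for all $\chi$, and $\gamma=0$. Finite coverings are injective on rational cohomology, so (a) and (b) follow.
\end{proof}

\begin{prop}\label{global}
Let $M$ be a connected compact complex $T$-manifold with finitely many fixed points and $H^{odd}(M)=0$. Then no open subset of $M$ is equivariantly biholomorphic to a neighbourhood of a set $Z$ as in Proposition~\ref{local}, or to a $\C P^1$-bundle over such a neighbourhood.
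\end{prop}

\begin{proof}
Suppose the contrary. The projection of a $\C P^1$-bundle is injective on equivariant cohomology and bijective in degree one. So in both cases we have a compact connected set $Z\subset M$ and a function $f$ near it with the properties in Proposition~\ref{local}.

The principal parts $f^{-j}$, $j\geqslant1$, define classes in the finite-dimensional space $H^1(M,\OO)$. A linear relation among them gives a meromorphic function which is holomorphic outside $Z$ and tends to infinity along $Z$. It is constant on the components of the level sets of $f$, so it is $T$-invariant. Its Stein factorization is an invariant map $\pi\colon M\to B$ onto a compact Riemann surface, with connected fibres, one of which is $Z$.

Let $F\ne Z$ be a smooth fibre close to $Z$. Since $H^{odd}(M)=0$, we have $H^{odd}_T(M)=0$, and $H^*_T(M)$ injects into the equivariant cohomology of the fixed set. By (a), the class of $F$ in $H^2_T(M)$ is zero. The Gysin sequence gives $\gamma\in H^1_T(M\setminus F)$ with residue $1$ along $F$. For $\chi\in H^2(BT)$ the residue of $\gamma\chi$ is $\chi|_F=0$. As $H^3_T(M)=0$, we get $\gamma\chi=0$. By (b), $\gamma$ vanishes near $Z$.

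Let $B^\circ$ be the set of regular values of $\pi$ other than $\pi(F)$. The ordinary class underlying $\gamma$ vanishes on some fibres over $B^\circ$, hence on all of them. So over $B^\circ$ it equals $\pi^*\delta$ with $\delta\in H^1(B^\circ)$. It is zero on a small loop around any component of a fibre other than $F$. Hence $\delta$ has residue $1$ at $\pi(F)$ and residue $0$ at all other punctures. This is impossible, since the residues add up to zero.
\end{proof}

\begin{cor}\label{three}
Let $M$ be as in Proposition~\ref{global}, with pairwise independent weights at each fixed point. If $\dim M=3$, then $\Td(M)\ne0$.
\end{cor}

\subsection{The flag manifold $SO(5)/T^2$.}

\begin{prop}\label{b2}
Every $T$-invariant complex structure on $M=SO(5)/T$ has nonzero Todd genus.
\end{prop}

\begin{proof}
Suppose that there is no attractive point. We shall find a family of rational curves whose parameter space satisfies the hypotheses of Proposition~\ref{local}.

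\emph{The weights.} Let $c,d$ be the long weights at a vertex. If $(c+d)/2$ were a weight, the vertex would be attractive. So the four weights can be labelled in a unique way as
\[
a,\qquad b,\qquad c=b-a,\qquad d=-b-a,
\]
where $a,b$ are orthogonal short roots. Modulo $a$, $b$, $c$ and $d$ the other three weights are, respectively,
\[
(b,b,-b),\qquad(a,-a,-a),\qquad(a,a,-2a),\qquad(a,-a,-2a).
\]
By~\eqref{cong} a long edge has the same label at both ends, and the labelled weights at its ends differ by the reflection in its weight. The long edges form two cycles of length four. Within a cycle the weights labelled $c$ are parallel, and distinct vertices have distinct labelled weights.

The two short edges at a vertex end at distinct vertices of the other cycle. By~\eqref{cong} the pair $(a',b')$ at the end of the $a$-edge is $(-a,b)$ or $(-b,-a)$. At the end of the $b$-edge it is $(a,-b)$ or $(-b,-a)$. The weight $c'$ is parallel to $d$ in the first alternatives and to $c$ in the second. The second alternatives cannot both occur, because they give the same labelled weights. So the first ones occur. Thus every edge has a label, and transports the labelled weights by its reflection. We write $px$ for the other end of the edge labelled $x$ at $p$.

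\emph{The polygons.} We record a polygon by the cyclic word of its labels. By Lemma~\ref{poly}, the two neighbours of a letter lie in the same one of the following groups:
\[
a:\ \{b,c\},\{d\};\qquad b:\ \{a\},\{c,d\};\qquad c:\ \{a,b\},\{d\};\qquad d:\ \{a\},\{b,c\}.
\]
In units of $\pi/4$, the exterior angle is $1$ at the corners $ac$, $ad$, $bd$, it is $2$ at $ab$, $cd$, and it is $3$ at $bc$. The total is $8$. At each vertex $p$ there is exactly one polygon $P(p)$ with corner $bc$ and one polygon $Q(p)$ with corner $ab$. The rules leave only the words
\[
P(p)=cbca\ \text{ or }\ cbdb,\qquad Q(p)=baba\ \text{ or }\ bacaca.
\]
The only weights inside a corner are $b=a+c$ and $c=d+2b$. So at each corner a polygon is a coordinate plane or the graph of a monomial. In particular the quadrilaterals are smooth embedded toric surfaces. Each long cycle also bounds such a surface, with word $cdcd$. It is a component of the fixed set of the involution in $T$ whose connected centralizer is $SO(4)$.

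If $P(p)=cbca$, then $P(pb)=P(p)$. If $P(p)=cbdb$, then $P(pc)=P(p)$. Since $p\mapsto pb$ and $p\mapsto pc$ are involutions, both preserve the word of $P(p)$. The $b$-edges and $c$-edges form a connected graph, so this word is the same for all $p$.

\emph{The word $cbca$.} The $c$-edge $C$ at $p$ lies on $P(p)$, on $P(pc)$ and on a surface $cdcd$. Its normal bundle in each of them has the same weight at both ends, namely $b$, $a$ and $d$ respectively. These three line bundles are trivial and independent at $p$. The normal bundle of $C$ in $M$ has degree zero, so it is their direct sum. Each of the three surfaces is ruled, with $C$ and another $c$-edge as fibres.

\emph{The word $cbdb$.} The $b$-edge $C$ at $p$ lies on $P(p)$, $P(pb)$ and $Q(p)$. In the same way they split its normal bundle into trivial line bundles of weights $c$, $d$ and $a$. We claim that $Q(p)=baba$.

At each vertex $q$ let $S_q$ be the attracting set with weights $a,b,c$. Suppose that $Q(p)=bacaca$. Apply~\eqref{edge} to the five edges labelled $a$ or $c$, which lead from $pb$ to $p$. It shows that $S_p$ and $S_{pb}$ have the same tangent spaces along the open orbit of $Q(p)$. Passing to the limit, we see that they have the same tangent spaces along $C^\circ$. But along $C^\circ$ the threefold $S_p$ contains $P(p)$ and $Q(p)$, while $S_{pb}$ contains $P(pb)$, and the tangent planes of these surfaces span the four-dimensional tangent space of $M$. This proves the claim. So again each of the three surfaces is ruled, now with $C$ and another $b$-edge as fibres.

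\emph{The space of curves.} The smooth rational curves in $M$ with trivial normal bundle form a Hausdorff complex threefold with a $\T$-action, open in the Douady space. In each case the rulings above form a skeleton in a component $N$ of this threefold. Its vertices are the $c$-edges, with weights $a,b,d$, or the $b$-edges, with weights $a,c,d$. No vertex is attractive, since $a+b+d=0$ and $2a+c+d=0$.

Let $Z\subset N$ be as in Proposition~\ref{local}, and let $\widehat Z$ be its preimage in the universal curve. The evaluation map from the universal curve to $M$ is locally biholomorphic. So the pairs of distinct points of $\widehat Z$ with the same image form a compact invariant set. Suppose that it is not empty. Flowing by a generic cocharacter, we find in it a pair lying over vertices, and then a pair of fixed points. This is impossible, since the edges with a given label are disjoint. Hence the evaluation map embeds a neighbourhood of $\widehat Z$ in $M$, contrary to Proposition~\ref{global}.
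\end{proof}

\section{Complex structures on homogeneous spaces with positive Euler characteristic}

The space $G/H$ is a product of spaces $G_i/H_i$ with $G_i$ simple, which we call its factors.

\begin{thm}\label{main}
Let $G$ be a compact connected Lie group, $H$ a closed connected subgroup of maximal rank, and $J$ an integrable complex structure on $G/H$ which is invariant under the canonical action of the maximal torus $T$.
\begin{itemize}
\item The subgroup $H$ is the centralizer of a torus.
\item If no factor of $G/H$ is $G_2/T^2$ or one of the two spaces $G_2/U(2)$, then $(G/H,J)$ is $T$-equivariantly biholomorphic to $G^{\C}/P$, for a parabolic subgroup $P$ with Levi factor $H^{\C}$.
\item The same conclusion holds for arbitrary $G/H$ if $\Td(G/H,J)\ne0$.
\end{itemize}
\end{thm}

\begin{proof}
The third statement is Theorem~\ref{rec}. For the second it is enough to find an attractive point.

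Let $p$ be a fixed point, and let $\alpha,\beta\in\Lambda_p$ be such that $\alpha+\beta$ is a root. Let $Y$ be the face through $p$ for the plane spanned by $\alpha$ and $\beta$. It is a complex submanifold. As a smooth manifold it is a homogeneous space of positive Euler characteristic of a semisimple group of rank two, so $H^{odd}(Y)=0$.

We claim that $\Td(Y)\ne0$. If $\dim_{\C}Y=2$, all its fixed points are attractive. If $\dim_{\C}Y=3$, we apply Corollary~\ref{three}. In higher dimensions $Y$ is $SO(5)/T^2$, or $G_2/SO(4)$, or a flag manifold of $G_2$. The first space is covered by Proposition~\ref{b2}. The second has no almost complex structure~\cite{GMS}. A subsystem $G_2$ is always a component of $R$, so in the last case $Y$ would be an excluded factor.

Formula~\eqref{std} for $Y$ now gives $\alpha+\beta\in\Lambda_p$. Thus $\Lambda_p$ is a closed set of roots containing no pair of opposite roots. Such a set is contained in a system of positive roots~\cite[Chapter~VI, \S1.7]{Bo}. So $p$ is attractive.

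For the first statement, note that each factor occurs as a face and so inherits a torus invariant complex structure. For the three flag manifolds of $G_2$ the group $H_i$ is the centralizer of a torus, and to every other factor we apply the second statement.
\end{proof}

\section{Some applications}

\subsection{Flag manifolds $U(n)/T^n$.}
There are $2^{n(n-1)/2}$ invariant almost complex structures on $U(n)/T^n$, and $n!$ of them are integrable. An equivariant homotopy does not change the weights. By Theorem~\ref{main}, none of the others can be deformed to an integrable structure through $T^n$-invariant almost complex structures. Every $T^n$-invariant complex structure is equivariantly biholomorphic to the standard one, so its cobordism class is the one computed in~\cite{BT}.

\subsection{Grassmann manifolds.}
Every $T^n$-invariant complex structure on $U(n)/(U(k)\times U(n-k))$ is carried by an equivariant diffeomorphism to the standard structure or to its conjugate.

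\subsection{Homogeneous space $SU(4)/S(U(1)\times U(1)\times U(2))$.}
Up to equivalence this space has three invariant almost complex structures. Their Chern numbers $c_1^5$ are $4500$, $4860$ and $-20$, and the first two are integrable, see~\cite{BT}. By Theorem~\ref{main} the $T^3$-invariant complex structures realize exactly the first two cobordism classes.

\subsection{Sphere $S^6$ and related spaces.}
The spaces $G_2/SU(3)$, $F_4/(SU(3)\cdot SU(3))$, $E_6/(SU(3)\cdot SU(3)\cdot SU(3))$ and $E_8/(SU(9)/\Z_3)$ have invariant almost complex structures. By Theorem~\ref{main} none of them has a complex structure invariant under the maximal torus. In particular, no diffeomorphism makes a complex structure on $S^6$ invariant under the maximal torus of $G_2$. In the same way, the complex structure with $c_1=0$ on $\C P^3=Sp(2)/(U(1)\times Sp(1))$ constructed in~\cite{LLZ} cannot be made invariant under the maximal torus of $Sp(2)$.

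\end{document}
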